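\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\title[Total Cartier index and degree]{Total Cartier index of a variety of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tci}{\operatorname{tci}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\length}{\operatorname{length}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prbm}[thm]{Problem}

\theoremstyle{definition}
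\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We bound the total Cartier index of a variety of degree $d$ with rational singularities by the exponential of a polynomial in $d$, independently of the dimension and of the characteristic. Exponential growth already occurs for surfaces with Du Val singularities.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $p\geq 0$. A \emph{variety of degree $d$} is an integral locally closed subscheme of some $\Pp^r$ whose closure has degree $d$. All implied constants are absolute. In particular, they do not depend on $k$, on $r$, or on the dimension.

\begin{defn}[{\cite{HJ25}}]
The \emph{total Cartier index} $\tci(X)$ of a normal variety $X$ is the exponent, possibly infinite, of the group of $\Qq$-Cartier Weil divisors modulo Cartier divisors.
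\end{defn}

We say that $X$ is \emph{rational in codimension $2$} if every two-dimensional local ring of $X$ has a resolution $Y$ with $H^1(Y,\Oo_Y)=0$. Pseudo-rational singularities are normal, Cohen--Macaulay, and rational in codimension $2$ \cite{LT81}. They include rational singularities and singularities of klt type when $p=0$, and $F$-rational singularities when $p>0$ \cite{Smi97}.

Our main result bounds the index in terms of the degree alone.

\begin{thm}\label{thm: main}
Let $X$ be a normal Cohen--Macaulay variety of degree $d$ which is rational in codimension $2$. Then
\begin{enumerate}
\item for every $x\in X$, the torsion subgroup of $\Cl(\Oo_{X,x})$ has order at most $2^{10^5d^3}$;
\item $\tci(X)\leq 2^{O(d^{15})}$, and $\tci(X)\leq 2^{O(d^{7})}$ if $p=0$.
\end{enumerate}
\end{thm}

In characteristic $0$, Han and Jiang \cite[Theorem~1.2]{HJ25} proved that the total Cartier index is bounded in a bounded family of projective varieties of klt type, extending \cite[Theorem~1.10]{GKP16} and \cite[Theorem~1.10]{HLQ23}. Liu, Hu, and Qin \cite{LHQ26} replaced klt type by rational singularities. The first proof uses the minimal model program and the second uses the topology of complex links. Neither gives an explicit bound. Theorem~\ref{thm: main} contains both results, and it also controls the $p$-part of the index in characteristic $p$.

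We do not claim that the exponents $3$, $7$, and $15$ are optimal. The singly exponential form of (2), however, cannot be improved.

\begin{thm}\label{thm: sharp}
As $d\to\infty$, the maximum of $\log\tci(X)$ over all complex projective surfaces $X$ of degree $d$ with Du Val singularities lies between two positive constant multiples of $d^{3/2}\sqrt{\log d}$.
\end{thm}

Over $\Cc$ we can also drop the Cohen--Macaulay assumption, at the cost of an unspecified exponent.

\begin{thm}\label{thm: complex}
Let $X$ be a normal complex variety of degree $d$. For a closed point $x$, let $N_x$ be the smooth locus of a small conical neighborhood of $x$. If $H_1(N_x,\Qq)=0$ for all $x$, then $\tci(X)\leq 2^{d^{O(1)}}$. The assumption holds whenever $R^1f_*\Oo_Y=0$ for a resolution $f\colon Y\to X$.
\end{thm}

Theorem~\ref{thm: main} rests on two key lemmas, neither of which involves rationality.

\begin{lem}\label{lem: local}
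Let $X$ be a normal Cohen--Macaulay variety of degree $d$ and let $x\in X$. At most $2^{84672d^3}$ torsion classes in $\Cl(\Oo_{X,x})$ are Cartier in codimension $2$.
\end{lem}

Call a point $\xi$ of a normal variety $X$, closed or not, \emph{critical} if $\Cl(\Oo_{X,\xi})$ contains a class of prime order $\ell\neq p$ which is Cartier on the punctured spectrum.

\begin{lem}\label{lem: critical}
A normal variety of degree $d$ has $O(d^{12})$ critical points, and at most $2d^4$ if $p=0$.
\end{lem}

For Lemma~\ref{lem: local}, we represent torsion classes by solutions of quadratic equations in $O(d^3)$ unknowns over $k[[t]]$, and count the components of a flat limit. Counting components of a parameter space was used by Kweon \cite{Kwe21} to bound N\'eron--Severi torsion of smooth projective varieties; see \cite{Gu26} for recent work on that problem. For Lemma~\ref{lem: critical}, we combine the connectedness method of Fulton and Hansen \cite{FH79} with the intersection algorithm of St\"uckrad and Vogel \cite{SV82}.

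\begin{cor}\label{cor: family}
\begin{enumerate}
\item Let $\mathcal{X}\to S$ be a projective morphism of Noetherian schemes, possibly of mixed characteristic. The total Cartier index is bounded on the geometric fibers which are normal Cohen--Macaulay varieties and rational in codimension $2$.
\item Suppose that $p=0$. Let $(X,B)$ be a klt pair such that $X$ has degree $d$ and $qB$ is integral for a positive integer $q$. Then $(X,B)$ is $\epsilon$-lc for $\epsilon=q^{-1}2^{-10^5d^3}$.
\end{enumerate}
\end{cor}

\section{Trace ideals and matrices of rank one}

We use the refined B\'ezout theorem \cite[\S12.3]{Ful98} freely. For a Weil divisor $D$ on the spectrum of a normal domain $R$, write $R(D)$ for the associated fractional ideal and $\ft(D)=R(D)R(-D)\subseteq R$ for its \emph{trace ideal}. The zero set of $\ft(D)$ is the non-Cartier locus of $D$. For a matrix $A$, write $I_j(A)$ for the ideal of its $j\times j$ minors.

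\begin{defn}
Let $\bar X\subset\Aa^r$ be a closed subvariety of dimension $n<r$ and degree $d$. Choose linear functions $x_1,\dots,x_n,z$ which map $\bar X$ finitely and birationally onto a hypersurface $f=0$, with $f$ monic and separable in $z$. We call $\delta=\partial f/\partial z$ a \emph{different} of $\bar X$.
\end{defn}

A different is a polynomial of degree less than $d$. A general different does not vanish at a given smooth point, because near that point a general projection is an isomorphism onto its image and is \'etale over $\Aa^n$. If $\xi\in\bar X$ has multiplicity $e$, then its image has multiplicity at least $e$ on the hypersurface, so
\begin{equation}\label{eq: order}
\delta\in\mm_\xi^{e-1}.
\end{equation}
For a variety in $\Pp^r$, differents are taken on its closure in a general affine chart.

The first part of the next lemma is a form of Takagi's subadditivity theorem \cite{Tak06}, and the second is a Brian\c{c}on--Skoda theorem in the style of \cite{LS81}. We prove both by the test element argument of Hochster and Huneke \cite{HH90}.

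\begin{lem}\label{lem: trace}
Let $R$ be a normal local ring of $\bar X$ and let $\delta$ be a different.
\begin{enumerate}
\item If $D$ is torsion in $\Cl(R)$, then $\delta^2\in\ft(D)$.
\item If $w\in R$ is integral over an ideal $J\neq0$ with $s$ generators, then $\delta w^s\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $p=0$ follows from the case $p>0$ by spreading out the data and using generic freeness. So assume $p>0$, and let $q$ run over the powers of $p$. Put $R_0=k[x_1,\dots,x_n]$ and $R_q=R_0^{1/q}\otimes_{R_0}R$. By separability, $R_q$ is a subring of $R^{1/q}$ with the same fraction field. It is a free $R$-module on the monomials $x^{\alpha/q}$ with $0\leq\alpha_i<q$. The element $\delta=f'(z)$ lies in the conductor of $R_0^{1/q}[z]$, hence
\[\delta R^{1/q}\subseteq R_q.\]
If $0\neq c\in R_0$ and $q>\deg c$, then some coordinate of $c^{1/q}$ in the monomial basis is a nonzero constant. Thus, for $a\in R$ and an ideal $I\subseteq R$, the relation $ac^{1/q}\in IR_q$ implies $a\in I$.

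(1) There are only finitely many ideals $\ft(qD)$, so some $0\neq c\in R_0$ lies in all of them. If $y\in R(qD)$ and $a\in R(-D)$, then $ay^{1/q}\in R^{1/q}$, so $a\delta y^{1/q}\in R_q$. Hence the coordinates of $\delta y^{1/q}$ lie in $(R:R(-D))=R(D)$. The same holds with $-D$ in place of $D$. Therefore $\delta^2c^{1/q}\in\ft(D)R_q$, and $\delta^2\in\ft(D)$.

(2) Choose $0\neq c\in R_0$ with $cw^j\in J^j$ for all $j$. Then $cw^{sq}\in J^{sq}\subseteq J^{[q]}$. So $\delta w^sc^{1/q}\in JR_q$, and $\delta w^s\in J$.
\end{proof}

We will need a variant of the local Lefschetz theorem of \cite[XI]{SGA2}.

\begin{lem}\label{lem: lefschetz}
Let $B$ be a normal Cohen--Macaulay quotient of a regular local ring, and let $0\neq h\in\mm_B$. Let $N\subset\Spec B$ be a closed subset such that $N\cap V(h)$ has codimension at least $3$ in $V(h)$. If a line bundle on $\Spec B\setminus N$ is trivial on $V(h)\setminus N$, then it is trivial.
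\end{lem}

\begin{proof}
Let $I$ be the reflexive module of its sections, and suppose that $I$ is not free. Localize at a generic point of the intersection of $V(h)$ with the non-free locus. Then $B/h$ has depth at least $3$, and $I/hI$ is invertible on the punctured spectrum of $B/h$. It is trivial there, since it is trivial outside a subset of codimension at least $3$. So $H^2_\mm(I/hI)\simeq H^2_\mm(B/h)=0$, and $h$ acts surjectively on $H^2_\mm(I)$. As $I$ is $S_2$ and $\dim B\geq3$, this module has finite length by local duality, so it vanishes. Hence $I/hI$ has depth at least $2$ and is isomorphic to $B/h$. Then $I$ is cyclic, a contradiction.
\end{proof}

The following is an explicit case of Elkik's approximation theorem \cite{Elk73}.

\begin{lem}\label{lem: approximation}
Let $B$ be a complete Noetherian local ring, let $u,v\in\mm_B$ be a regular sequence, and put $V_B=\Spec B\setminus V(u,v)$. Let $A$ be a $3\times3$ matrix over $B/(u^8,v^8)$ with $I_2(A)=0$ and $u,v\in I_1(A)$. Then there is a matrix $A'$ over $B$ with $I_2(A')=0$ and $A'\equiv A\bmod(u^4,v^4)$. The image of $A'$ is a line bundle on $V_B$, and its class $\cl(A)\in\Pic(V_B)$ does not depend on $A'$.
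\end{lem}

\begin{proof}
By Nakayama's lemma, $u,v\in I_1(C)$ for every matrix $C$ over $B$ congruent to $A$ modulo $(u^2,v^2)$. In particular, such a matrix vanishes nowhere on $V_B$.

\emph{Existence.} First let $w$ be a nonzerodivisor in the maximal ideal of a complete local ring, and let $A,P$ be $3\times 3$ matrices with $\tr(PA)=w$ and $I_2(A)\subseteq(w^8)$. The characteristic polynomial of $AP$ is $T^3-wT^2+c_2T-c_3$ with $c_2,c_3\in(w^8)$. Substituting $T=w\tau$ and applying Hensel's lemma, we factor it as $(T-\lambda)g(T)$, where $\lambda\equiv w\bmod w^6$ and $g(\lambda)$ is a unit multiple of $w^2$. The matrix $g(AP)$ is the adjugate of $\lambda-AP$, whose determinant is zero, so $I_2(g(AP))=0$. The entries of $APA-wA$ lie in $I_2(A)$. Hence $(AP-\lambda)A\equiv0$ and $g(AP)A\equiv g(\lambda)A$ modulo $w^6$. So $g(AP)A/g(\lambda)$ is congruent to $A$ modulo $w^4$, and its $2\times2$ minors vanish.

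To obtain $A'$, apply this in $B/v^8$ with $w=u$, and then in $B$ with $w=v$.

\emph{Uniqueness.} Let $A'$ and $A''$ be two choices. Call a matrix $C$ \emph{admissible} if the $2\times2$ minors formed from a column of $C$ and a column of $A'$ vanish, as do those formed from a row of $C$ and a row of $A''$. Suppose that $w=\tr(P'A')=\tr(P''A'')$ is a nonzerodivisor and $C$ is admissible modulo $w^4$. Then
\[A'P'C\equiv wC\equiv CP''A''\bmod w^4.\]
So $A'P'CP''A''/w^2$ is admissible and congruent to $C$ modulo $w^2$.

The matrix $A'$ is admissible modulo $(u^4,v^4)$. Correcting it in $B/v^4$ with $w=u$, and then in $B$ with $w=v$, we get an admissible $C\equiv A\bmod(u^2,v^2)$. It vanishes nowhere on $V_B$, so there it induces an isomorphism from $\Oo^3/\ker A''\simeq\operatorname{im}A''$ to $\operatorname{im}A'$.
\end{proof}

By uniqueness, $\cl$ commutes with every homomorphism, local or not, between rings as in Lemma~\ref{lem: approximation} which preserves $u$ and $v$.

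\section{Local class groups}

We use the following three results.
\begin{itemize}
\item \emph{Reduced fibers} (\cite[Lemma~2.13]{dJ96}, \cite[Tag~09IL]{Stacks}). If $W$ is integral, flat, and of finite type over $k[[t]]$, then there is a finite extension $k[[t_1]]$ such that the normalization of $(W\otimes k[[t_1]])_{\rm red}$ is smooth over $k[[t_1]]$ at the generic points of its closed fiber.
\item \emph{Ramanujam--Samuel} (\cite[21.14.1]{EGA}). If $S$ is a complete normal local ring, then a Weil divisor on $\Spec S[[s]]$ which is Cartier at $\mm_SS[[s]]$ is principal.
\item \emph{Injectivity on torsion} (\cite[Invertible modules on punctured spectra,~I]{Stacks}, cf.\ \cite{Kol13}). If $R$ is a Noetherian local ring of depth at least $3$ and $t\in\mm_R$ is a nonzerodivisor, then restriction from the punctured spectrum of $R$ to that of $R/t$ is injective on torsion line bundles.
\end{itemize}

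\begin{lem}\label{lem: count}
Let $R$ be a complete Cohen--Macaulay local $k$-algebra of dimension $3$ with residue field $k$. Let $t,u,v$ be a system of parameters such that $S=R/t$ is normal, and put $\rho=\length R/(t,u,v)$. Consider the $3\times3$ matrices $A$ over $R$ such that $I_2(A)=0$ and $I_1(A)$ contains $u$, $v$, and a power of $t$. Then the line bundles $(\operatorname{im}A)|_{V_S}$ belong to at most $2^{1728\rho}$ isomorphism classes.
\end{lem}

\begin{proof}
\emph{Step 1: a parameter space.} Put $O=k[[t]]$ and $K=k((t))$. The ring $R$ is finite and free over $O[[u,v]]$, and $\Lambda=R/(u^8,v^8)$ is free of rank $64\rho$ over $O$. Triples $(A,P,Q)$ of $3\times3$ matrices over $\Lambda$ satisfying
\[I_2(A)=0,\qquad \tr(PA)=u,\qquad\tr(QA)=v\]
are parametrized by a closed subscheme $Z\subset\Aa^M_O$, where $M=27\cdot64\rho=1728\rho$. Its equations have degree at most $2$.

For a complete Noetherian local $O$-algebra $T$ with $t\in\mm_T$, put $R_T=R\otimes_{O[[u,v]]}T[[u,v]]$. Lemma~\ref{lem: approximation} gives a map $\cl\colon Z(T)\to\Pic(V_{R_T})$, functorial in $T$. If $T=\kappa$ is a field, we write $S_\kappa$ for $R_T$. The map $S\to S_\kappa$ is regular and faithfully flat, so $S_\kappa$ is normal and $\Pic(V_S)\to\Pic(V_{S_\kappa})$ is injective.

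Let $Z^\circ\subseteq Z_K$ be the open set where $I_1(A)$ is the unit ideal, and let $W$ be its reduced closure in $Z$. Each matrix in the statement gives an $O$-point of $W$. So the classes to be counted lie in $\cl(W_0(k))$, where $W_0$ is the closed fiber.

Cutting by a quadratic equation does not increase the sum of $2^{\dim}\cdot\deg$ over the irreducible components. Hence the degrees of the components of $Z_K$ add up to at most $2^M$. The closure in $\Pp^M_O$ of each component is flat over $O$, so its closed fiber is equidimensional of the same degree. Therefore $W_0$ has at most $2^M$ irreducible components. Let $C$ be one of them, with generic point $\eta$. It suffices to show that $\cl$ is constant on $C(k)$.

\emph{Step 2: there are $c\in\Pic(V_S)$ and a field $\kappa\supseteq k(\eta)$ such that the corresponding point of $Z(\kappa)$ has class $c_\kappa$.} Apply the reduced fiber theorem to a component of $W$ containing $C$. We get $O_1=k[[t_1]]$, a smooth $O_1$-scheme $Y$ with irreducible closed fiber $Y_0$, and a morphism $Y\to W$ dominating that component, such that $Y_0$ dominates $C$. The closure of a nowhere dense closed subset of $Y_K$ does not contain $Y_0$. After shrinking $Y$, we may thus assume that $Y_K$ maps to $Z^\circ$.

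Let $T=O_1[[s_1,\dots,s_m]]$ be the completed local ring of $Y$ at a closed point of $Y_0$. Then $R_T=R_{O_1}[[s_1,\dots,s_m]]$. Here $R_{O_1}$ is Cohen--Macaulay, and it is normal because $R_{O_1}/t_1=S$. Let $A'$ be a matrix over $R_T$ given by Lemma~\ref{lem: approximation} for our $T$-point. Since $\Spec T[1/t]$ maps to $Z^\circ$, the ideal $I_1(A')$ contains a power of $t$. So $L=\operatorname{im}A'$ is a line bundle outside $V(t,u,v)$. Let $L_1$ be its restriction to $s_1=\dots=s_m=0$, pulled back by the projection to $\Spec R_{O_1}$. By Lemma~\ref{lem: lefschetz}, applied to one variable $s_j$ at a time, $L\otimes L_1^{-1}$ is trivial. We may take $c=L_1|_{V_S}$ and $\kappa=\operatorname{Frac}k[[s_1,\dots,s_m]]$.

\emph{Step 3: every $w\in C(k)$ has class $c$.} Choose a field $\kappa_1\supseteq k$ and a $k$-morphism $\Spec\kappa_1[[s]]\to C$ sending the closed point to $w$ and the generic point to $\eta$. Put $B=S_{\kappa_1}[[s]]$, and let $L\in\Pic(V_B)$ be the class of this point. Let $\Omega$ be a common extension of $\kappa$ and $\kappa_1((s))$ over $k(\eta)$. By Step~2, $L\otimes c^{-1}$ becomes trivial over $S_\Omega$. The ring $S_\Omega$ is faithfully flat over the localization of $B$ at $\mm_SB$. Hence the divisor class of $L\otimes c^{-1}$ is Cartier at that prime, and it is trivial by the Ramanujam--Samuel theorem. Setting $s=0$ gives $\cl(w)_{\kappa_1}=c_{\kappa_1}$, so $\cl(w)=c$.
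\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: local}]
It suffices to bound the order of a finite group $\Gamma\neq0$ of such classes. Spreading $\Gamma$ out to a neighborhood of $x$ and specializing, we may assume that $x$ is closed. Then $x$ is singular and $n=\dim X\geq3$.

Let $H\subset\Pp^r$ be a general hyperplane through $x$. The pairs consisting of a smooth point of $X$ and a hyperplane tangent there form a variety of dimension $r-1$. So $H$ is tangent to the smooth locus at finitely many points at most, and $X\cap H$ is normal and Cohen--Macaulay near $x$ by Serre's criterion. If $n\geq4$, the classes in $\Gamma$ restrict to classes which are Cartier in codimension $2$, and restriction is injective by Lemma~\ref{lem: lefschetz}. The degree does not increase. So we may assume that $n=3$.

Let $R=\Oo_{X,x}$ and let $t$ be a linear equation of $H$. As $R/t$ is normal, $X$ is smooth at all points of the punctured spectrum of $R/t$. We can therefore choose differents $\delta_1,\delta_2$ such that $t,\delta_1,\delta_2$ is a system of parameters. Its colength equals its multiplicity, which is at most $d^3$ by B\'ezout's theorem. Put $u=\delta_1^7$ and $v=\delta_2^7$. Then $\length R/(t,u,v)\leq49d^3$.

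Let $D\in\Gamma$. Since $\dim R=3$ and $k$ is infinite, the fractional ideals $R(D)$ and $R(-D)$ have reductions $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$. The matrix $A=(b_ia_j)$ satisfies $I_2(A)=0$, and $I_1(A)$ is a reduction of $\ft(D)$. Thus $I_1(A)$ contains a power of $t$, and the image of $A$ on the punctured spectrum is isomorphic to $\Oo(D)$. Choose a reduction $J$ of $I_1(A)$ with three generators. By Lemma~\ref{lem: trace}(1), $\delta_i^2$ is integral over $J$. By Lemma~\ref{lem: trace}(2), $\delta_i^7\in J\subseteq I_1(A)$.

By faithful flatness and injectivity on torsion, $\Gamma$ embeds in the Picard group of the punctured spectrum of $\widehat R/t$. Lemma~\ref{lem: count} now gives $|\Gamma|\leq2^{1728\cdot49d^3}=2^{84672d^3}$.
\end{proof}

We turn to points of codimension $2$. Their residue fields may be imperfect, so we work directly with their local rings.

\begin{lem}\label{lem: codim2}
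Let $X$ be a normal variety of degree $d$ which is rational in codimension $2$. Then $\prod_\xi|\Cl(\Oo_{X,\xi})|\leq2^{12d^3}$, where $\xi$ runs over the singular points of codimension $2$.
\end{lem}

\begin{proof}
Choose differents $\delta_1,\delta_2$ which do not both vanish on any prime divisor of $X$ in the affine chart. Put $\rho_\xi=\length\Oo_{X,\xi}/(\delta_1^2,\delta_2^2)$. By B\'ezout's theorem,
\begin{equation}\label{eq: bezout}
\sum_\xi\rho_\xi\leq4d^3.
\end{equation}
Fix $R=\Oo_{X,\xi}$, of multiplicity $e\geq2$, and put $\rho=\rho_\xi$. By \eqref{eq: order}, $\rho\geq4e(e-1)^2\geq e^3$. This implies $(20e\rho)^e\leq2^{3\rho}$, so it suffices to prove that $|\Cl(R)|\leq(20e\rho)^e$.

We use the following facts from \cite{Lip69}, with degrees taken over the residue field. The group $\Cl(R)$ is finite. Let $Y$ be the minimal resolution, with exceptional curves $E_i$. Numerically trivial line bundles on $Y$ are trivial, and nef ones are globally generated with vanishing $H^1$. We have $\mm\Oo_Y=\Oo_Y(-Z)$, where $Z=\sum m_iE_i$ satisfies $\chi(\Oo_Z)=1$ and $Z^2=-e$, hence $K_Y\cdot Z=e-2$. Every degree on $E_i$ is a multiple of $h_i=h^0(\Oo_{E_i})$, and $K_Y\cdot E_i=-E_i^2-2h_i\geq0$.

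For a class $D$, let $L_D$ be the reflexive hull of $R(D)\Oo_Y$. It is nef and $H^0(L_D)=R(D)$, so $L_D=R(D)\Oo_Y$. The degrees $L_D\cdot E_i$ determine the class. Since $H^1(L_D(-Z))=0$, the space $R(D)/\mm R(D)$ surjects onto $H^0(L_D|_Z)$. The maximal Cohen--Macaulay module $R(D)$ has at most $e$ generators. Hence
\[\sum_iL_D\cdot E_i\leq L_D\cdot Z\leq e-1.\]
Call $E_i$ \emph{relevant} if $L_D\cdot E_i>0$ for some $D$. It remains to show that at most $19e\rho$ curves are relevant.

There are at most $e-2$ curves with $K_Y\cdot E_i>0$. As $Z\cdot E_i\leq0$, such a curve meets at most $-m_iE_i^2\leq3m_iK_Y\cdot E_i$ others. Removing these curves thus leaves at most $3e$ connected configurations. For each of them, $(-E_i\cdot E_j/h_i)$ is a Cartan matrix of finite type. So it consists of a chain of type $A$ and at most two more curves.

Along such a chain $h_i$ is a constant $h$. Number its curves consecutively, and suppose that $L_D\cdot E_i>0$, where $E_i$ is the $b$-th curve from the nearer end. Write $L_D\otimes L_{-D}=\ft(D)\Oo_Y=\Oo_Y(-F)$. Then $-F^2$ is the multiplicity of $\ft(D)$, which is at most $\rho$ by Lemma~\ref{lem: trace}. The cycles $\alpha_j=E_{i-j}+\dots+E_{i+j}$ for $0\leq j<b$ are pairwise orthogonal, with $-\alpha_j^2=2h$ and $-F\cdot\alpha_j\geq h$. Bessel's inequality gives $\rho\geq bh/2$. So the chain contains at most $4\rho$ relevant curves, and the total is at most $e+3e(4\rho+2)\leq19e\rho$.
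\end{proof}

\section{Total Cartier index}

Let $\xi$ be a critical point, with a divisor $D$ of order $\ell$ as in the definition. Near $\xi$, form the cyclic cover $\widetilde X=\Spec_X\bigoplus_{i=0}^{\ell-1}\Oo_X(iD)$. It is normal, and it is an \'etale $\mu_\ell$-torsor over the punctured spectrum of $\Oo_{X,\xi}$. It has a single point $\tilde\xi$ over $\xi$, with the same residue field.

We use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}: the quotient of a complete local domain of dimension $m$ by at most $m-2$ elements of its maximal ideal has connected punctured spectrum. We also use that a closed subset of $\Aa^N$ defined by equations of degree at most $m$ has compactly supported Euler characteristic
\begin{equation}\label{eq: euler}
|\chi_c|\leq c_Nm^N,
\end{equation}
where $c_N$ depends only on $N$ (\cite{AS88}; see \cite[\S1.1]{WZ25} for an explicit constant).

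\begin{lem}\label{lem: curve}
Let $X$ be a normal variety of degree $d$ and dimension $n\geq2$, and let $G$ be an integral curve of degree $g$ in its closure. Then $G$ contains $O(d^4g^4)$ closed critical points of $X$, and at most $d^2g+g^2$ if $p=0$.
\end{lem}

\begin{proof}
\emph{Step 1: a family of plane curves.} Fix a finite set of such points. Project the closure of $X$ finitely and birationally onto a hypersurface $X'\subset\Pp^{n+1}$. Choose a general line, and put a general hyperplane containing it at infinity. Let $\bar X$ be the affine part of the closure of $X$, and replace $G$ by its closure in $\bar X$. Take coordinates $(\varphi,a,b)\in\Aa^{n-1}\times\Aa^2$ such that the fibers of $\varphi$ are the planes through the chosen line, and such that the equation $f(\varphi,a,b)$ of $X'$ is monic in $b$. Note that $\varphi$ is not constant on $G$.

Each of these planes cuts $X'$ in a curve meeting the line transversally in the same $d$ points. So all these curves are reduced. Outside a finite subset of each of them, $\bar X\to X'$ is an isomorphism and $\varphi$ is smooth.

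Project $G$ finitely and birationally onto a curve $G'\subset\Aa^2$, and let $U\subseteq G$ be the preimage of its smooth locus. Then $|G\setminus U|\leq g^2$. Consider the family
\[Q=\{(y,a,b)\in U\times\Aa^2: f(\varphi(y),a,b)=0\}\longrightarrow U.\]
For a closed point $z\in Q_y$, let $M_z$ be its Milnor fiber, that is, the geometric generic fiber of $\Spec\Oo^h_{Q,z}\to\Spec\Oo^h_{U,y}$. It is connected since $Q_y$ is reduced. Let $Q_{\bar\eta}$ be the geometric generic fiber of the family. The theory of vanishing cycles \cite[XIII]{SGA7}, applied to the projective closures of the fibers, gives
\[\varepsilon(y):=\chi_c(Q_y)-\chi_c(Q_{\bar\eta})=\sum_{z\in Q_y}\dim H^1(M_z,\Ff_\ell)\]
for every prime $\ell\neq p$. The left side does not depend on $\ell$.

\emph{Step 2: if $x\in U$ is critical for $\ell$ and $z=(x,a(x),b(x))$, then $H^1(M_z,\Ff_\ell)\neq0$.} Let $M$ be the Milnor fiber of $U\times_{\Aa^{n-1}}\bar X\to U$ at $(x,x)$. It is open and closed in the preimage $M'$ of $M_z$. The map $M'\to M_z$ is finite, and is an isomorphism outside finitely many closed points. So $H^1(M_z,\Ff_\ell)\to H^1(M,\Ff_\ell)$ is surjective. As $\varphi|_G$ is not constant, $M$ maps to the punctured spectrum of $\Oo_{X,x}$. Hence $\widetilde X$ induces an \'etale $\mu_\ell$-torsor $\widetilde M\to M$, and it suffices to show that $\widetilde M$ is connected.

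Let $k[[t]]$ be any finite extension of $\widehat\Oo_{U,x}$. Let $B$ be the completed local ring of $\Spec k[[t]]\times_{\Aa^{n-1}}\widetilde X$ at $(0,\tilde x)$. It is the quotient of the $(n+1)$-dimensional domain $\widehat\Oo_{\widetilde X,\tilde x}[[t]]$ by $n-1$ elements, so its punctured spectrum is connected. By Step~1, $B$ is regular with uniformizer $t$ at every nonclosed point of $V(t)$. Removing these points preserves connectedness, so $\Spec B[1/t]$ is connected. Since the extension was arbitrary, $\widetilde M$ is connected.

\emph{Step 3: counting.} Every component of $Q_{\bar\eta}$ passes through one of the fixed smooth points at infinity, so the Galois action on $H^2_c(Q_{\bar\eta})$ is trivial. The Grothendieck--Ogg--Shafarevich formula \cite[X]{SGA5} therefore reads
\[\chi_c(Q)=\chi_c(U)\chi_c(Q_{\bar\eta})+\sum_{y\in U}\varepsilon(y)+\mathrm{Sw},\]
where $\mathrm{Sw}\geq0$ is the sum of the Swan conductors of $H^1_c(Q_{\bar\eta})$. Now $Q$ is the part of a closed surface in $G'\times\Aa^2\subset\Aa^4$ of degree at most $dg$ that lies over the smooth locus of $G'$. So it is the difference of two closed sets defined by equations of degree at most $dg$. By \eqref{eq: euler}, we have $\chi_c(Q)=O(d^4g^4)$, $\chi_c(U)=O(g^2)$, and $\chi_c(Q_{\bar\eta})=O(d^2)$. Thus $\sum\varepsilon(y)=O(d^4g^4)$, and the first bound follows from Step~2.

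If $p=0$, let $\Theta(\varphi,a)$ be the discriminant of $f$ in $b$. Write
\[\Theta(\varphi(y),a(y)+\tau)=\sum_{i\geq m}c_i(y)\tau^i\qquad(y\in G),\]
with $c_m\neq0$ on $G$. The function $c_m$ is a polynomial of degree at most $d^2$, so it has at most $d^2g$ zeros on $G$. Let $x\in U$ satisfy $c_m(x)\neq0$. To compute the cohomology of $M_z$ at $z=(x,a(x),b(x))$ we may assume $k=\Cc$. Then $M_z$ is a finite cover of a disc branched at most over its center, so $H^1(M_z,\Ff_\ell)=0$. Hence $x$ is not critical.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: critical}]
Fix a finite set of critical points. We may assume that $X$ is open in a closed subvariety $\bar X\subset\Aa^r$ of dimension $n$. On $\bar X\times\bar X$, put $h_j(y,y')=\lambda_j(y)-\lambda_j(y')$ for general linear forms $\lambda_1,\dots,\lambda_{2n}$. Let $\Delta\simeq\bar X$ be the diagonal, and let $P_j$ be the closure of $V(h_1,\dots,h_j)\setminus\Delta$. It is empty or of pure dimension $2n-j$. We have
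\[P_j\cap V(h_{j+1})=P_{j+1}\cup G_{j+1},\]
where $G_{j+1}$ is the union of the components contained in $\Delta$. Since $\deg P_0=d^2$ and $\deg P_{j+1}+\deg G_{j+1}\leq\deg P_j$, we get
\begin{equation}\label{eq: vogel}
\sum_j\deg G_j\leq d^2.
\end{equation}

Let $\xi$ be a critical point of codimension $c\geq 2$, and put $j=n+c-2$. We claim that $\xi$ is a point of codimension $1$ on a component of $G_{j+1}$. The local ring of $\widetilde X\times\widetilde X$ at the diagonal image of $\tilde\xi$ is normal of dimension $n+c$, so its completion is a domain. Hence $V(h_1,\dots,h_j)$ is connected in its punctured spectrum. In this punctured spectrum, the preimage of $\Delta$ is the disjoint union of the $\ell$ nonempty graphs of the elements of $\mu_\ell$. So it must meet the preimage of $P_j$. This means that $\xi$ has a proper generization in $P_j\cap\Delta$. That generization has dimension at least $n-c+1=\dim(P_j\cap V(h_{j+1}))$, so it is a generic point of $G_{j+1}$. This proves the claim.

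Let $G$ be a component of some $G_j$, of degree $g$, and consider the chosen critical points of codimension $1$ on $G$. Cut by $\dim G-1$ general hyperplanes. By Bertini's theorems, $X$ remains a normal variety of degree $d$, and $G$ becomes an integral curve of degree $g$. The finitely many reflexive sheaves $\Oo_X(D)$ involved remain reflexive \cite[Corollary~1.1.14]{HL10}, so their non-free loci commute with cutting. Thus our points give distinct closed critical points on the curve. By Lemma~\ref{lem: curve}, there are $O(d^4g^4)$ of them, and at most $d^2g+g^2$ if $p=0$. Summing over $G$ and using \eqref{eq: vogel} finishes the proof.
\end{proof}

\begin{lem}\label{lem: global}
Let $X$ be a normal variety with $m$ critical points. Suppose that all torsion classes in the local class groups at closed points have order at most $N$. Then $\tci(X)\leq N^{m+1}$.
\end{lem}

\begin{proof}
By spreading out, the assumption holds at all points. So the torsion subgroup of each $\Cl(\Oo_{X,\xi})$ has exponent $e_\xi\leq N$. Let $q$ be the largest power of $p$ not exceeding $N$, with $q=1$ if $p=0$. Let $D$ be a $\Qq$-Cartier Weil divisor, and put $D'=q\prod_{\xi\text{ critical}}e_\xi\cdot D$. Then $D'$ has index prime to $p$ and is Cartier at every critical point. If it were not Cartier, some multiple would have prime index $\ell\neq p$. A generic point of the non-Cartier locus of that multiple would be critical, a contradiction.
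\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Map the torsion subgroup of $\Cl(\Oo_{X,x})$ to the product of the class groups at the points of codimension $2$ of $\Spec\Oo_{X,x}$. Lemma~\ref{lem: local} bounds the kernel and Lemma~\ref{lem: codim2} bounds the image. This gives (1). Then (2) follows from Lemmas~\ref{lem: critical} and~\ref{lem: global}.
\end{proof}

The next proof uses semialgebraic triangulations of links, as in \cite{LHQ26}. We first reduce to a fixed ambient dimension.

\begin{proof}[Proof of Theorem \ref{thm: complex}]
Let $x$ be a singular closed point. A class of order $m$ in $\Cl(\Oo_{X,x})$ gives a connected cyclic cover of $N_x$ of degree $m$. By Lemmas~\ref{lem: critical} and~\ref{lem: global}, it suffices to show that the finite group $H_1(N_x,\Zz)$ has order at most $2^{d^{O(1)}}$.

Work in an affine chart. Let $T$ be the closure of $X$ if $\dim X\leq3$, and a general three-dimensional linear section of it through $x$ otherwise. The local Lefschetz theorem \cite[Part~II, \S1.3]{GM88} gives $\pi_1(N_x\cap T)\simeq\pi_1(N_x)$. Near $x$, the set $T\cap\operatorname{Sing}X$ is either the point $x$ or a curve of degree at most $d^3$, since it lies in the zero set of two general differents. A general linear projection maps $T$ homeomorphically onto a closed subset of $\Cc^7$. The images of $T$ and of this point or curve are each defined by eight equations of degree at most $d^3$.

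In a fixed number of variables, a compact semialgebraic pair defined by a bounded number of polynomials of degree at most $d^3$ has a triangulation with $d^{O(1)}$ simplices \cite[Theorem~5.43 and Chapter~11]{BPR06}. Apply this to the intersections of our two sets with a small sphere. After a barycentric subdivision, we see that $N_x\cap T$ has the homotopy type of a simplicial complex with $d^{O(1)}$ simplices. If this complex has $s$ triangles, then the torsion of its $H_1$ has order at most $3^{s/2}$, by Hadamard's inequality for the minors of the boundary matrix. This proves the bound.

Finally, suppose that $R^1f_*\Oo_Y=0$. We may assume that $f$ is an isomorphism over the smooth locus, and that $f^{-1}(\operatorname{Sing}X)$ is a simple normal crossing divisor. Let $W$ be the preimage of a small contractible Stein neighborhood of $x$, with exceptional divisors $E_i$. The exponential sequence gives $H^1(W,\Zz)=0$. So $H^1(N_x,\Qq)$ is the kernel of $\bigoplus\Qq E_i\to H^2(W,\Qq)$, which is zero by the negativity lemma.
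\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: family}]
Over each member of a finite affine cover of $S$, the fibers are cut out in a fixed projective space by equations of bounded degree. So their degrees are bounded, and (1) follows from Theorem~\ref{thm: main}(2). In (2), $X$ has rational singularities. By Theorem~\ref{thm: main}(1), near each point $Nq(K_X+B)$ is Cartier for some $N\leq2^{10^5d^3}$. The log discrepancies there are positive integer multiples of $1/(Nq)$.
\end{proof}

\section{Examples and open problems}

We first construct surfaces of large total Cartier index, and then discuss the assumptions of Theorem~\ref{thm: main}.

\begin{exmp}\label{ex: large}
Let $k=\Cc$ and $d\gg0$. Put $m=\lfloor(d-1)/6\rfloor$, $s=\lceil\sqrt{m\log m}\,\rceil$, and $q=\lfloor m/s\rfloor$. For $1\leq i\leq m$ and $1\leq j\leq q$, choose any integers $n_{ij}$ with $2s<n_{ij}\leq ms$. We construct a surface $X\subset\Pp^3$ of degree $d$, with singularities of type $A$, such that every $n_{ij}$ divides $\tci(X)$.

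In affine coordinates $x,y,z$, put
\[w=y-z^s,\qquad U=\prod_{i=1}^m(x-i),\qquad V=\prod_{j=1}^q(w-j).\]
Write $n_{ij}=a_{ij}s+b_{ij}$ with $1\leq b_{ij}\leq s$. Let $L_1,\dots,L_q$ be the Lagrange polynomials for the nodes $1,\dots,q$, and let $r_j(y)$ be the remainder of $y^{3m}$ modulo $(y-j)^m$. Put
\[F_{ij}=\Big(\frac{UV}{(x-i)(w-j)}\Big)^2(y-j)^{a_{ij}}z^{b_{ij}},\qquad T=y^{3m}-\sum_jL_j(w)r_j(y).\]
Then $\deg F_{ij}\leq6m$, and the leading form of $T$ is $y^{3m}$. Let $X$ be defined by
\[F=UVg_0+z(U^2g_1+V^2g_2+T^2g_3)+\sum\lambda_{ij}F_{ij},\]
where the $\lambda_{ij}$ are general constants and the $g_i$ are general polynomials making their terms of degree $d$.

At $P_{ij}=(i,j,0)$, use the coordinates $\alpha=x-i$, $\beta=w-j$, and $z$, and put $n=n_{ij}$. As $y-j=\beta+z^s$ and $T\in(\beta,z^{ms})$, we have
\[F\in(\alpha,\beta)^2+z^{n-s}(\alpha,\beta)+(z^n).\]
Moreover, $F|_{\alpha=\beta=0}$ has order exactly $n$, and the Hessian in $\alpha,\beta$ is nondegenerate. Since $2(n-s)>n$, the Morse lemma with parameter $z$ brings the equation to the form $\alpha'\beta'=z^n$. The line $x=i$, $z=0$ lies on $X$ and is one of the two branches of $z=0$. So it has Cartier index $n$ at $P_{ij}$.

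It remains to check the other points. The linear system has no base points outside the plane $z=0$. Indeed, $V$ has leading form $\pm z^{qs}$, and $F_{ij}$ is a nonzero multiple of $z^{n_{ij}}$ on the curve $x=i$, $w=j$. So $X$ is smooth outside that plane. Write the homogenized equation as $C+zG$, with $C$ independent of $z$. The plane curve $C=0$ is reduced except along the line at infinity. The homogenizations of $U,V,T$ have no common zeros in the plane other than the $P_{ij}$. Hence $G=0$ misses the other singular points of $(C=0)_{\rm red}$, and meets the line at infinity transversally. Every remaining singular point of $X$ thus lies on that line $h=0$, and has an equation $zG=(\text{unit})\cdot h^{q(s-1)}$ in local coordinates $z,G,h$. So it is of type $A$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
In Example~\ref{ex: large}, both $mq$ and the number of primes in $(ms/2,ms]$ have order of magnitude $d^{3/2}/\sqrt{\log d}$. Taking as many of the $n_{ij}$ as possible to be distinct such primes gives the lower bound.

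For the upper bound, the class groups at points of type $D$ and $E$ are killed by $12$. Let $\xi$ be a point of type $\alpha\beta=z^{n_\xi}$ with $\Cl(\Oo_{X,\xi})\neq0$. This subgroup of $\Zz/n_\xi$ contains a class $j$ with $n_\xi/3\leq j\leq n_\xi/2$. Its completed trace ideal is $(\alpha,\beta,z^j)$, which has colength $j$. By Lemma~\ref{lem: trace} and \eqref{eq: bezout}, $\sum n_\xi\leq12d^3$. By Landau's theorem, positive integers with sum at most $N$ have least common multiple at most $\exp(O(\sqrt{N\log N}))$. The upper bound follows.
\end{proof}

\begin{exmp}
In these standard examples, cones are taken over projectively normal embeddings.
\begin{enumerate}
\item A cone over an elliptic curve is Cohen--Macaulay, and a cone over an abelian surface is smooth in codimension $2$. In both cases $\Pic^0$ of the base embeds in the class group at the vertex, so the total Cartier index is infinite. Thus neither assumption of Theorem~\ref{thm: main} can simply be omitted.
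\item A cone over a complex K3 surface satisfies both assumptions, but its vertex is not a rational singularity.
\end{enumerate}
\end{exmp}

We leave the following questions open.

\begin{Prbm}
What is the infimum of the numbers $\gamma$ such that $\log\tci(X)=O(d^\gamma)$ for all $X$ as in Theorem~\ref{thm: main}?
\end{Prbm}

It lies between $3/2$ and $15$, and between $3/2$ and $7$ in characteristic $0$.

\begin{Prbm}
Is there an analogue of Theorem~\ref{thm: complex} in characteristic $p$? In particular, is the total Cartier index of a klt variety, Cohen--Macaulay or not, bounded in terms of its degree and $p$?
\end{Prbm}

\end{document}
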